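\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\newcommand{\f}{\mathbf f}
\newcommand{\ba}{\mathbf a}
\newcommand{\bv}{\mathbf v}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\hdeg}{\operatorname{hdeg}}
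\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\coker}{\operatorname{coker}}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.2em}
\title[Stability of initial ideals]{Stability of initial ideals\\with a sharp bound in homological degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $(R,\m)$ be a Noetherian local ring, let $J$ be $\m$-primary, and let $I$ be generated by a filter regular sequence. Put $A=R/I$ and $D=\hdeg_J(A)$. We show that perturbing the generators by elements of $J^{D+1}$ preserves the initial ideal of $I$, and hence the Hilbert--Samuel function of $A$. The result holds in every characteristic, and the order $D+1$ is attained in every dimension. When $A$ contains a field, any extended degree can replace the homological degree. Both statements follow from bounds for the weak Artin--Rees number of a submodule in terms of a degree of the quotient. We obtain the first bound by local duality, and the second from Bourbaki sequences and the direct summand theorem.
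\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring and let $J$ be an $\m$-primary ideal. We write $\ell(-)$ for length and $e(J;-)$ for multiplicity, which means length in dimension zero. Nonpositive powers of an ideal are the unit ideal. Fix a sequence $\f=(f_1,\ldots,f_r)$ in $\m$, and put $I=(\f)$, $A=R/I$ and $s=\dim A$. The initial ideal
\[
 \ini_J(I)=\bigoplus_{n\ge0}\bigl((I\cap J^n)+J^{n+1}\bigr)/J^{n+1}
\]
is the kernel of $\gr_J(R)\to\gr_J(A)$. A perturbation of order $N$ is an ideal
\[
 I'=(f_1+\varepsilon_1,\ldots,f_r+\varepsilon_r),\qquad \varepsilon_i\in J^N.
\]
The Hilbert perturbation index $p_J(\f)$ is the least $N\ge1$ such that every such $I'$ satisfies $\ell(R/(I'+J^n))=\ell(R/(I+J^n))$ for all $n$. Requiring $\ini_J(I')=\ini_J(I)$ instead defines an index $p^{\ini}_J(\f)\ge p_J(\f)$. Our hypothesis on the sequence concerns its Koszul homology:
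\begin{equation}\label{eq:K}
 \ell(H_j(\f;R))<\infty\qquad(j>0).
\end{equation}
Equivalently, $\f$ is a regular sequence in $R_\p$ for every prime $\p\ne\m$ containing $I$. Every filter regular sequence has this property.

The problem goes back to Srinivas and Trivedi \cite{ST96}, who found the sufficient order $s!\,e(\m;A)+2$ for Cohen--Macaulay $R$ \cite{ST97}. Ma, Quy and Smirnov \cite{MQS} showed that the index of a filter regular sequence is always finite. Explicit orders were given by Quy and Van Duc Trung \cite{QVT} for generalized Cohen--Macaulay $R$, and by Quy and Ngo Viet Trung \cite{QT} in general. The latter were refined by Tan \cite{Tan1,Tan2}. These orders involve the ambient ring or the intermediate quotients $R/(f_1,\ldots,f_i)$.

The closest work is that of Tan and Van Duc Trung \cite[Theorems~1.1 and~1.2]{TT}, whose bounds involve only $A$. For $J=\m$, $s>0$ and $D=\hdeg_\m(A)$, they prove
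\begin{equation}\label{eq:TT}
 p_\m(\f)\le
 \begin{cases}
 (2s+1)D&\text{if $A$ contains a field},\\
 [s+(s+1)(k!)^{k-1}]D^k&\text{in general},
 \end{cases}
\end{equation}
where $k$ is the maximum of $1$ and the dimensions of the lower deficiency modules of $\widehat A$. Our first result replaces both bounds by $D+1$. It also allows any $\m$-primary ideal and preserves the initial ideal. The definition of $\hdeg_J$ is recalled in Section~\ref{sec:hdeg}.

\begin{theorem}[Arbitrary characteristic]\label{thm:A}
Let $(R,\m)$ be a Noetherian local ring and let $J$ be $\m$-primary. Let $\f$ be a sequence in $\m$ that is filter regular or, more generally, satisfies \eqref{eq:K}. Put $A=R/(\f)$. Then
\[
 p_J(\f)\le p_J^{\ini}(\f)\le\hdeg_J(A)+1.
\]
\end{theorem}

Equality holds for every hypersurface in a regular local ring with $J=\m$ (Example~\ref{ex:sharp}). Thus the bound is optimal for each value of the dimension and of the homological degree.

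The homological degree is one of many extended degrees, and others can be much smaller. Their axioms are listed in Section~\ref{sec:ext}. In equal characteristic each of them gives a bound.

\begin{theorem}[Equicharacteristic final quotients]\label{thm:B}
In the setting of Theorem~\ref{thm:A}, assume that $R/\m$ is infinite and that $A$ contains a field. Then every extended degree $D(J,-)$ satisfies
\[
 p_J(\f)\le p_J^{\ini}(\f)\le D(J,A)+1.
\]
\end{theorem}

The linear bound in \eqref{eq:TT} answers \cite[Question~4.9]{QT} under three restrictions: $J=\m$, the degree is the homological degree, and $A$ contains a field. Theorem~\ref{thm:A} removes the first and third, and Theorem~\ref{thm:B} removes the first and second. We do not settle the remaining case of an arbitrary extended degree in mixed characteristic.

Both proofs pass through the weak Artin--Rees inclusion
\begin{equation}\label{eq:AR}
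 L\cap J^nW\subseteq J^{n-c}L\qquad(n\in\mathbb Z)
\end{equation}
for finite modules $L\subseteq W$. We prove that one can take for $c$ the relevant degree of $W/L$. For $I\subseteq R$, this inclusion and the inequality $\ell(H^0_\m(A))\le c$ suffice to control perturbations of order $c+1$. No estimate for the regularity of $\gr_J(A)$, or for the degrees of the generators of $\ini_J(I)$, is needed.

To bound $c$ by the homological degree, we express \eqref{eq:AR} as the vanishing of a power of the Rees parameter on a homology module. A map from a module into a complex of large depth is controlled by the multiplicity of the module. Local duality supplies such maps, with errors governed by the deficiency modules. For extended degrees, we instead remove free submodules over a descending chain of power series rings. The cost of each step is the rank removed.

Section~\ref{sec:hdeg} treats the homological degree, and Section~\ref{sec:ext} treats extended degrees. Section~\ref{sec:pert} converts \eqref{eq:AR} into stability of initial ideals. The two theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:cons} contains consequences and examples.

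\section{Homological degree and Artin--Rees estimates}\label{sec:hdeg}

For a finite module $M$ over a complete local ring, let $K^j(M)$ be the Matlis dual of $H^j_\m(M)$. This is a finite module of dimension at most $j$. For $M\ne0$ of dimension $d$, define recursively
\begin{align*}
 \hdeg_J(M)&=e(J;M)+\sum_{0\le j<d}\binom{d-1}{j}\hdeg_J(K^j(M)),\\
 \delta_J(M)&=e(J;M)+\sum_{0\le j<d}\delta_J(K^j(M)).
\end{align*}
Both vanish on the zero module. Over an arbitrary local ring they are computed after completion. The first is the homological degree of Vasconcelos \cite{V98}; see \cite{Linh} for general $J$. Induction on $d$ gives
\begin{equation}\label{eq:delta}
 \ell(H^0_\m(M))\le\delta_J(M)\le\hdeg_J(M).
\end{equation}

An ideal $Q\subseteq J$ is a \emph{reduction of $J$ on $M$} if $J^{h+1}M=QJ^hM$ for some $h$. This holds exactly when $Q$ is a reduction of $J$ modulo $\Ann M$. The property is therefore transitive, and it passes to every finite module killed by $\Ann M$.

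Fix generators $\ba=(a_1,\ldots,a_m)$ of $J$ and indeterminates $u,Y_1,\ldots,Y_m$. Put
\[
 \cR_J(M)=\bigoplus_{n\in\mathbb Z}J^nMu^{-n}\subseteq M[u^{\pm1}],
 \qquad \mathbb E=\mathbb Z[u^{\pm1}]/\mathbb Z[u].
\]
Complexes are bounded and homologically indexed, with $H_i(X[n])=H_{i-n}(X)$. Their terms need not be finite. For a complex $X$ of $R$-modules, form the total Koszul complex
\[
 \cC_\ba(X)=K\bigl(a_1-uY_1,\ldots,a_m-uY_m;\ X\otimes_{\mathbb Z}\mathbb E[Y_1,\ldots,Y_m]\bigr).
\]
Write $\cH_i(X)$ for its homology, or $\cH_i^\ba(X)$ when the sequence must be specified. This construction is related to the approximation complexes of \cite{HSV}, and to the description of Artin--Rees bounds by maps of Tor modules in \cite{EH}.

The functor $\cC_\ba$ is exact and preserves quasi-isomorphisms. Replacing $\ba$ by $g\ba$, with $g\in\mathrm{GL}_m(R)$, gives an $R[u]$-linearly isomorphic functor, by the same change of the variables $Y_i$. For a module $M$, eliminating $Y_i=a_i/u$ gives
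\begin{equation}\label{eq:H0}
 \cH_0(M)=M[u^{\pm1}]/\cR_J(M).
\end{equation}
Set
\[
 w(X)=\inf\{c\ge0: u^c\cH_i(X)=0\text{ for all }i\ge1\}.
\]
For an exact triangle $X'\to X\to X''$ and an integer $l\ge0$, we have
\begin{equation}\label{eq:subadd}
 w(X)\le w(X')+w(X''),\qquad w(X[-l])\le w(X).
\end{equation}
These definitions and the next lemma apply to any sequence $\ba$, whether or not it generates an $\m$-primary ideal.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Suppose that $H_i(\ba;X)=0$ for $i>0$. Then $\cH_i(X)=0$ for $i>0$, and every polynomial in $R[Y]$ with a unit coefficient acts injectively on $\cH_0(X)$.
\item Let $L\subseteq W$ be modules. If $u^c\cH_1(W/L)=0$, then \eqref{eq:AR} holds. The converse is true when $\cH_1(W)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sequence $0\to\mathbb Z\to\mathbb E\xrightarrow{u}\mathbb E\to0$ gives exact sequences
\[
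 \cH_{i+1}(X)\longrightarrow H_i(\ba;X)[Y]\longrightarrow\cH_i(X)\xrightarrow{u}\cH_i(X).
\]
Each element of $\cH_i(X)$ is killed by a power of $u$. In (i), $u$ is injective on $\cH_i(X)$ for $i>0$, so these modules vanish. Consequently $0:_{\cH_0(X)}u\cong H_0(\ba;X)[Y]$. By McCoy's theorem, a polynomial with a unit coefficient is injective on this submodule. It is therefore injective on $\cH_0(X)$.

For (ii), \eqref{eq:H0} identifies the kernel of $\cH_0(L)\to\cH_0(W)$ with
\[
 \bigoplus_n\bigl((L\cap J^nW)/J^nL\bigr)u^{-n}.
\]
This module is killed by $u^c$ if and only if \eqref{eq:AR} holds. It is a quotient of $\cH_1(W/L)$, and is isomorphic to it when $\cH_1(W)=0$.
\end{proof}

The next lemma is a form of the classical bound $e-1$ for reduction numbers in dimension one; compare \cite{SV}. We apply it at the generic point of a blowup.

\begin{lemma}\label{lem:gap}
Let $M\ne0$ be a finite module of dimension $d$, and suppose that $Q=(a_1,\ldots,a_d)$ is a reduction of $J$ on $M$. Put $e=e(J;M)$. Let $\Sigma$ be the set of polynomials in $R[Y_1,\ldots,Y_d]$ with a unit coefficient, acting on $M[u^{\pm1}]$ through $Y_i=a_i/u$. Then
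\[
 u^{e-1}\Sigma^{-1}\cR_J(M)\subseteq\Sigma^{-1}\cR_Q(M).
\]
\end{lemma}
\begin{proof}
Put $\Lambda=\Sigma^{-1}\cR_Q(M)$ and $\Lambda'=\Sigma^{-1}\cR_J(M)$. We regard them as $\Sigma^{-1}R[u,Y]$-submodules of $\Sigma^{-1}M[u^{\pm1}]$. The module $\gr_Q(M)$ has dimension $d$ over $R[Y_1,\ldots,Y_d]$ and is killed by a power of $\m$. The associativity formula shows that $\Lambda/u\Lambda=\Sigma^{-1}\gr_Q(M)$ has length $e(Q;M)=e$. Since $Q$ is a reduction, $u^N\Lambda'\subseteq\Lambda$ for some $N$. Call a submodule $V$ \emph{stable} if $JV\subseteq uV$. Then $\Lambda'$ is the smallest stable submodule containing $\Lambda$.

For $j\ge0$, put $\Lambda_j=\Lambda\cap u^j\Lambda'$, and let $G_j$ be its image in $\Lambda/u\Lambda$. If $G_0=G_1$, the stable module $u\Lambda'$ contains $\Lambda$. This gives $\Lambda'=u\Lambda'=u^{N+1}\Lambda'\subseteq u\Lambda$, contrary to $e>0$. Hence $\ell(G_1)\le e-1$, and $G_j=G_{j+1}$ for some $1\le j\le e$. Since $\Lambda_j\cap u\Lambda=u\Lambda_{j-1}$, we obtain
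\[
 \Lambda_j=\Lambda_{j+1}+u\Lambda_{j-1}.
\]
Let $V=u^{1-j}\Lambda_{j-1}$, so that $\Lambda\subseteq V\subseteq\Lambda'$. From $J\Lambda_{j-1}\subseteq\Lambda_j$ we get
\[
 u^{-1}JV\subseteq u^{-j}\Lambda_j\subseteq u\Lambda'+V.
\]
Thus $u\Lambda'+V$ is stable, and so equals $\Lambda'$. Iterating gives $\Lambda'=u^N\Lambda'+V=V$. Therefore $u^{j-1}\Lambda'\subseteq\Lambda$.
\end{proof}

\begin{proposition}[Maps into complexes of large depth]\label{prop:key}
Let $M$, $Q$ and $e$ be as in Lemma~\ref{lem:gap}. Let $X$ be a complex with $H_i(a_1,\ldots,a_d;X)=0$ for $i>0$. For every chain map $\varphi:M\to X$, with $M$ in degree zero,
\[
 u^e\cH_i(\varphi)=0\qquad(i\ge1).
\]
\end{proposition}
\begin{proof}
Put $\ba'=(a_1,\ldots,a_d)$. For a complex $C$ of $R[u,Y_1,\ldots,Y_d]$-modules, set
\[
 \Phi(C)=K\bigl(a_{d+1}-uY_{d+1},\ldots,a_m-uY_m;\ C[Y_{d+1},\ldots,Y_m]\bigr).
\]
Then $\Phi$ preserves quasi-isomorphisms and $\cC_\ba=\Phi\circ\cC_{\ba'}$.

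The complex $\cC_{\ba'}(M)$ lies in nonnegative degrees, so $\cC_{\ba'}(\varphi)$ takes values in the subcomplex $C=\tau_{\ge0}\cC_{\ba'}(X)$. By Lemma~\ref{lem:basic}(i), the projection from $C$ to $H=\cH_0^{\ba'}(X)$ is a quasi-isomorphism, and $\Sigma$ acts injectively on $H$. The composite $\psi:\cC_{\ba'}(M)\to H$ factors through
\[
 \cH_0^{\ba'}(M)=M[u^{\pm1}]/\cR_Q(M).
\]
By Lemma~\ref{lem:gap}, each element of $u^{e-1}\cR_J(M)$ has $\Sigma$-torsion image in this quotient. Its image in $H$ is therefore zero. Hence $u^{e-1}\psi$ factors, linearly over $R[u,Y_1,\ldots,Y_d]$, through
\[
 B=M[u^{\pm1}]/\cR_J(M).
\]

We claim that $uH_i(\Phi(B))=0$ for $i\ge1$. The operators $a_j/u$ act on $B$. Thus the differential of $\Phi(B)$ is $u\partial$, where $\partial$ is the Koszul differential of the elements $a_j/u-Y_j$, $j>d$. These are monic up to sign in distinct variables, so $\partial$ is exact in positive degrees. If $u\partial\xi=0$ in degree $i\ge1$, then $u\xi=\partial\eta$ for some $\eta$. Since $uB=B$, we can write $\eta=u\eta'$. Then $u\xi=(u\partial)\eta'$ is a boundary, as claimed.

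It follows that $u^e$ kills the map $\cH_i(M)\to H_i(\Phi(H))\cong H_i(\Phi(C))$. The map $\cH_i(\varphi)$ factors through this one.
\end{proof}

The complexes used next are truncations of the dual of a module. They occur in Schenzel's work \cite{Sch}, and as maximal Cohen--Macaulay complexes in \cite{IMSW}.

\begin{theorem}\label{thm:w}
Suppose that $R$ is complete with infinite residue field. Every finite module $M$ satisfies $w(M)\le\delta_J(M)$.
\end{theorem}
\begin{proof}
Write $X^\dagger=\mathbf R\mathrm{Hom}_R(X,\omega)$, where $\omega$ is the normalized dualizing complex. Then $M^{\dagger\dagger}\simeq M$ and $H_j(M^\dagger)=K^j(M)$, and $\dagger$ is Matlis duality on modules of finite length. For $M\ne0$ of dimension $d$, put
\[
 M^\circ=(M[d])^\dagger,\qquad\text{so that}\qquad H_i(M^\circ)=K^{d+i}(M).
\]
In particular, $M^\circ$ has no homology in positive degrees. We represent it by a complex that is zero in those degrees. Any morphism from a module to $M^\circ$ in the derived category is then a chain map. If $\mathbf x$ is a system of parameters of $M$, self-duality of the Koszul complex gives $K(\mathbf x;M^\circ)\simeq K(\mathbf x;M)^\dagger$. The complex $K(\mathbf x;M)$ has finite-length homology in degrees $0,\ldots,d$. Hence
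\begin{equation}\label{eq:depth}
 H_i(\mathbf x;M^\circ)=0\qquad(i>0).
\end{equation}

We prove by induction on $d$ that both $w(M)$ and $w(M^\circ)$ are at most $\delta_J(M)$. Abbreviate $K^j=K^j(M)$, $e=e(J;M)$ and $c=\sum_{j<d}\delta_J(K^j)$. After a general change of $\ba$ by $\mathrm{GL}_m(R)$, the ideal $(a_1,\ldots,a_d)$ is a reduction of $J$ on $M$, and hence on $K^d$. By local duality, $M$ and $K^d$ have the same length at each prime of dimension $d$. Thus $\dim K^d=d$ and $e(J;K^d)=e$.

First consider the triangle
\[
 K^d\xrightarrow{\ \varphi\ }M^\circ\longrightarrow\tau_{<0}M^\circ.
\]
The last term is a successive extension of the complexes $K^j[j-d]$, $j<d$. Induction and \eqref{eq:subadd} give $w(\tau_{<0}M^\circ)\le c$. For $i\ge1$, the module $u^c\cH_i(M^\circ)$ therefore lies in the image of $\cH_i(\varphi)$. By \eqref{eq:depth} and Proposition~\ref{prop:key}, this image is killed by $u^e$. Hence $w(M^\circ)\le c+e=\delta_J(M)$.

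Next, dualize the triangle $K^d[d]\to M^\dagger\to\tau_{<d}M^\dagger$ to obtain
\[
 (\tau_{<d}M^\dagger)^\dagger\longrightarrow M\xrightarrow{\ \varphi'\ }(K^d)^\circ.
\]
The first term is a successive extension of the complexes
\[
 (K^j[j])^\dagger=(K^j)^\circ[\dim K^j-j]\qquad(j<d,\ K^j\ne0).
\]
All these shifts are nonpositive, so induction and \eqref{eq:subadd} bound its invariant $w$ by $c$. Proposition~\ref{prop:key}, with \eqref{eq:depth} applied to $K^d$, gives $u^e\cH_i(\varphi')=0$ for $i\ge1$. Thus $u^e\cH_i(M)$ lies in the image of a module killed by $u^c$, and $w(M)\le e+c$. When $d=0$, the two truncations vanish and the same argument starts the induction.
\end{proof}

\section{Extended degrees and Artin--Rees estimates in equal characteristic}\label{sec:ext}

In this section the residue field $\Bbbk$ is infinite, and $\overline M$ denotes $M/H^0_\m(M)$. An \emph{extended degree} with respect to $J$ \cite{DGV,Linh} is a numerical function $D(J,-)$ on finite $R$-modules with the following properties:
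\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=3em]
\item $D(J,M)=\ell(H^0_\m(M))+D(J,\overline M)$;
\item $D(J,M)\ge D(J,M/xM)$ for general $x\in J$, if $M$ has positive depth;
\item $D(J,M)=e(J;M)$ if $M$ is Cohen--Macaulay.
\end{enumerate}
Here \emph{general} means that the class of $x$ lies in a nonempty Zariski open subset of $J/\m J$ that depends on $M$.

Let $\dim M\le s$. A matrix $\gamma\in R^{s\times m}$ determines elements $(x_1,\ldots,x_s)=\gamma\ba$ and modules
\begin{equation}\label{eq:sections}
 M_0=M,\qquad M_{l+1}=\overline{M_l}/x_{l+1}\overline{M_l}\quad(0\le l<s).
\end{equation}
This is the recursion underlying Gunston's smallest extended degree \cite{Gun}. We need it on an open set of matrices.

\begin{lemma}\label{lem:sections}
There are integers $t_0,\ldots,t_s$ and a nonempty open set $\Omega\subseteq\Bbbk^{s\times m}$ with the following property. If the residue class of $\gamma$ lies in $\Omega$, then $x_{l+1}$ is injective on $\overline{M_l}$ for $l<s$, the module $M_s$ has finite length, and
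\[
 \ell(H^0_\m(M_l))=t_l\qquad(0\le l\le s).
\]
Moreover, $t_0+\cdots+t_s\le D(J,M)$ for every extended degree.
\end{lemma}
\begin{proof}
Let $\Gamma$ be an $s\times m$ matrix of indeterminates. For a finite $R[\Gamma]$-module $\cN$, put $\cN(\gamma)=\cN/(\Gamma-\gamma)\cN$. Generic freeness for $\gr_\m(\cN)$ gives $0\ne g\in\Bbbk[\Gamma]$ such that all the modules $(\m^n\cN/\m^{n+1}\cN)_g$ are free over $\Bbbk[\Gamma]_g$. Suppose that $g$ does not vanish at the class of $\gamma$. Then $H_1(\Gamma-\gamma;\cN/\m^n\cN)=0$ for all $n$, and the lengths of the modules $\cN(\gamma)/\m^n\cN(\gamma)$ do not depend on $\gamma$. Krull's intersection theorem at the maximal ideal $(\m,\Gamma-\gamma)$ now gives
\begin{equation}\label{eq:special}
 \operatorname{Tor}_1^{R[\Gamma]}\bigl(\cN,R[\Gamma]/(\Gamma-\gamma)\bigr)=H_1(\Gamma-\gamma;\cN)=0.
\end{equation}
Also, the possibly infinite length of $\cN(\gamma)$ is independent of $\gamma$.

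Put $(\xi_1,\ldots,\xi_s)=\Gamma\ba$ and $\cM_0=M[\Gamma]$, and define
\[
 \cT_l=H^0_\m(\cM_l),\qquad \overline{\cM_l}=\cM_l/\cT_l,\qquad
 \cM_{l+1}=\overline{\cM_l}/\xi_{l+1}\overline{\cM_l}.
\]
The module $\overline{\cM_l}$ has no $J$-torsion and is extended from the polynomial ring in the first $l$ rows of $\Gamma$. By McCoy's theorem, $\xi_{l+1}$ is injective on it. Choose $\Omega$ so that the preceding paragraph applies to all these modules. By \eqref{eq:special}, specialization preserves the exact sequences
\[
 0\to\cT_l\to\cM_l\to\overline{\cM_l}\to0,\qquad
 0\to\overline{\cM_l}\xrightarrow{\xi_{l+1}}\overline{\cM_l}\to\cM_{l+1}\to0.
\]
Induction on $l$ shows that $\cM_l(\gamma)=M_l$ and, for $l<s$, that $\cT_l(\gamma)=H^0_\m(M_l)$ and $x_{l+1}$ is injective on $\overline{M_l}$. Each step lowers a positive dimension, so $M_s=\cM_s(\gamma)$ has finite length. This proves the first assertion.

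For the inequality, choose the rows of $\gamma$ one at a time. Require at each stage that the chosen rows extend to a point of $\Omega$, and that $x_{l+1}$ satisfy (E2) for $\overline{M_l}$ if this module is nonzero. Both requirements hold on nonempty open sets. Then $D(J,M_l)\ge t_l+D(J,M_{l+1})$ for $l<s$, and $D(J,M_s)=t_s$.
\end{proof}

We call $t_0,\ldots,t_s$ the \emph{section lengths} of $M$. For the rest of the section, let $P=\Bbbk[[Z_1,\ldots,Z_m]]$, with maximal ideal $\n$. Section lengths over a power series ring are taken with respect to its variables. The next lemma constructs a Bourbaki sequence that removes the last of them.

\begin{lemma}\label{lem:bourbaki}
Let $M$ be a finite $P$-module with $\dim M\le s$, where $1\le s\le m$, and with section lengths $t_0,\ldots,t_s$. There are independent linear forms $x_1,\ldots,x_s$ generating a reduction of $\n$ on $M$ such that the following holds over $S=\Bbbk[[x_1,\ldots,x_s]]$. The finite $S$-module $M$ has a free submodule $F$ of rank $t_s$, and $M/F$ has dimension at most $s-1$ and section lengths $t_0,\ldots,t_{s-1}$.
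\end{lemma}
\begin{proof}
Choose $\gamma\in\Omega$ of rank $s$ such that $x_1,\ldots,x_s$ generate a reduction on $M$. Then $M$ is finite over $S$. Lift a $\Bbbk$-basis of $M_s$ to elements $v_1,\ldots,v_{t_s}\in M$. These define maps
\[
 \varphi_l:\bigl(S/(x_1,\ldots,x_l)\bigr)^{t_s}\longrightarrow M_l,
\]
and $\varphi_s$ is bijective. Let $\overline\varphi_l$ be the composite with $M_l\to\overline{M_l}$. For $l<s$, its reduction modulo $x_{l+1}$ is $\varphi_{l+1}$.

Suppose that $\varphi_{l+1}$ is injective. Since $x_{l+1}$ is injective on $\overline{M_l}$, we have $\ker\overline\varphi_l=x_{l+1}\ker\overline\varphi_l$. Nakayama's lemma shows that $\overline\varphi_l$ is injective. The snake lemma then shows that $x_{l+1}$ is injective on $\coker\overline\varphi_l$. By descending induction, every $\varphi_l$ is injective, and for $l<s$ there are exact sequences
\[
 0\longrightarrow H^0_\n(M_l)\longrightarrow\coker\varphi_l\longrightarrow\coker\overline\varphi_l\longrightarrow0.
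\]
Put $F=\operatorname{im}\varphi_0$ and $N=M/F$. These sequences show that \eqref{eq:sections}, applied to $N$, gives $N_l=\coker\varphi_l$, with torsion of length $t_l$ for $l<s$. Since $N_s=0$, the module $N_{s-1}$ has finite length. Thus $\dim N\le s-1$.

It remains to see that these are the lengths for a general sequence in $S$. For a matrix in $\Omega$, the module $M_s$ is the corresponding fiber of the finite $\Bbbk[\Gamma]$-module $\cM_s/\n^{t_s}\cM_s$. The $v_i$ therefore form a basis of $M_s$ on an open subset $\Omega'\subseteq\Omega$ containing $\gamma$. For general $g\in\mathrm{GL}_s(\Bbbk)$, we have $g\gamma\in\Omega'$, and the first $s-1$ rows of $g$ lie in the open set of Lemma~\ref{lem:sections} for $N$. The computation above applies to $g\gamma$ with the same $S$ and $F$, and finishes the proof.
\end{proof}

Characteristic polynomials give integral equations for a single endomorphism; see \cite{V96} and \cite[Lemma~3.2]{TT}. We need equations for products of different endomorphisms, in every characteristic. We use Hochster's direct summand theorem \cite{Ho}: a regular Noetherian ring containing a field is a direct summand, as a module, of every module-finite extension ring.

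\begin{lemma}\label{lem:CH}
Let $S=\Bbbk[[x_1,\ldots,x_l]]$, $l\ge0$, with maximal ideal $\q$. Let $B$ be a commutative $S$-algebra and let $\mathfrak b\supseteq\q B$ be an ideal. Let $E$ be a $B$-module that is finite and torsion-free of rank $t\ge1$ over $S$. If $\mathfrak b^{h+1}E=\q\mathfrak b^hE$ for some $h$, then $\mathfrak b^tE=\q\mathfrak b^{t-1}E$.
\end{lemma}
\begin{proof}
Take $z_1,\ldots,z_t\in\mathfrak b$ and let $K=\operatorname{Frac}S$. Over an algebraic closure of $K$, put these commuting operators on $E\otimes_SK$ simultaneously in upper triangular form. If $\lambda_i$ is the $i$th diagonal entry of $z_i$, then
\begin{equation}\label{eq:triangular}
 (z_1-\lambda_1)\cdots(z_t-\lambda_t)=0.
\end{equation}
The determinant trick on $\mathfrak b^hE$, followed by multiplication by $z_i^h$, gives an equation
\[
 z_i^N+c_1z_i^{N-1}+\cdots+c_N=0\quad\text{on }E,\qquad c_j\in\q^j.
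\]
The eigenvalue $\lambda_i$ satisfies the same equation. Hence $\lambda_i/u$ is integral over $\cR=\cR_\q(S)$.

The ring $\cR$ is regular, since $\cR/u\cR$ is a polynomial ring over $\Bbbk$ and $\cR[u^{-1}]=S[u^{\pm1}]$. Hochster's theorem gives an $\cR$-linear retraction
\[
 \rho:\cR[\lambda_1/u,\ldots,\lambda_t/u]\longrightarrow\cR.
\]
Taking its component of degree zero, we may assume that $\rho$ is graded. It then restricts to an $S$-linear retraction $S[\lambda_1,\ldots,\lambda_t]\to S$. For $\Theta\subseteq\{1,\ldots,t\}$,
\[
 c_\Theta:=\rho\Bigl(\prod_{i\in\Theta}\lambda_i\Bigr)
 =u^{|\Theta|}\rho\Bigl(\prod_{i\in\Theta}\frac{\lambda_i}{u}\Bigr)\in\q^{|\Theta|}.
\]
Extend this retraction $K$-linearly and apply it to the matrix entries of \eqref{eq:triangular}, computed in a $K$-basis of $E\otimes_SK$. We obtain
\[
 \sum_\Theta(-1)^{|\Theta|}c_\Theta\prod_{i\notin\Theta}z_i=0
\]
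on $E\otimes_SK$, and hence on $E$. Since $c_\varnothing=1$, this gives $z_1\cdots z_tE\subseteq\q\mathfrak b^{t-1}E$.
\end{proof}

\begin{theorem}\label{thm:tower}
Let $L\subseteq W$ be finite $P$-modules, and suppose that $M=W/L$ has dimension at most $s\le m$ and section lengths $t_0,\ldots,t_s$. Put $b=t_0+\cdots+t_s$. Then
\[
 L\cap\n^{n+b}W\subseteq\n^nL\qquad(n\ge0).
\]
\end{theorem}
\begin{proof}
Repeated use of Lemma~\ref{lem:bourbaki} gives power series rings
\[
 P=S_{s+1}\supseteq S_s\supseteq\cdots\supseteq S_0=\Bbbk,
\]
with maximal ideals $\n_i$, and modules $M^{(s)}=M,M^{(s-1)},\ldots,M^{(-1)}=0$ as follows. For $0\le l\le s$, the module $M^{(l)}$ is finite of dimension at most $l$ over $S_{l+1}$, and $\n_l$ generates a reduction of $\n_{l+1}$ on it. It has rank $t_l$ over $S_l$, and $M^{(l-1)}=M^{(l)}/F_l$ for a free $S_l$-submodule $F_l$ of that rank. At the last step we take $F_0=M^{(0)}$.

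Lift a basis of $F_l$ to $W$, and let $\widetilde F_l$ be the $S_l$-span of the lifts. It maps isomorphically onto $F_l$. Put
\[
 L_i=L+\sum_{l\ge i}\widetilde F_l\quad(0\le i\le s+1),\qquad G=\sum_{l=0}^s\widetilde F_l.
\]
Then $L_i$ is an $S_i$-module, $W/L_i=M^{(i-1)}$, and $W=L\oplus G$ as vector spaces. The decomposition of $G$ is a local analogue of a Pommaret decomposition. Since $\widetilde F_l$ is an $S_i$-module for $l\ge i$,
\begin{equation}\label{eq:base}
 \n_i^nL_i\subseteq\n^nL+G.
\end{equation}
For $-1\le l<i$, define $U_{i,l}\supseteq L_i$ by requiring $U_{i,l}/L_i$ to be the largest $S_i$-submodule of $M^{(i-1)}$ of dimension at most $l$. Thus $U_{i,-1}=L_i$ and $U_{i,i-1}=W$.

We first show that
\begin{equation}\label{eq:step}
 \n_i^{h+t_l}U_{i,l}\subseteq\n_l^{h+1}W+\n_i^hU_{i,l-1}\qquad(0\le l<i,\ h\ge0).
\end{equation}
Put $C=U_{i,l}/L_i\subseteq M^{(i-1)}$. If $C$ embeds in $M^{(j)}$ with $j>l$, then $C$ is a finite torsion $S_j$-module. It meets $F_j$ trivially, and so embeds $S_j$-linearly in $M^{(j-1)}$. Hence $C$ embeds in each of $M^{(i-1)},\ldots,M^{(l)}$. It follows that $C$ is finite of rank at most $t_l$ over $S_l$. By transitivity, $\n_l$ generates a reduction of $\n_i$ on $C$.

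The quotient $E=U_{i,l}/U_{i,l-1}$ of $C$ inherits these properties. Its $S_l$-torsion is an $S_i$-submodule of dimension less than $l$, and is therefore zero. If $E=0$, then \eqref{eq:step} is clear. Otherwise $t_l\ge1$, and Lemma~\ref{lem:CH} gives
\[
 \n_i^{t_l}U_{i,l}\subseteq\n_l\n_i^{t_l-1}U_{i,l}+U_{i,l-1}.
\]
Multiplying by $\n_l^j\n_i^{h-j}$ yields, for $0\le j\le h$,
\[
 \n_l^j\n_i^{h+t_l-j}U_{i,l}\subseteq\n_l^{j+1}\n_i^{h+t_l-j-1}U_{i,l}+\n_i^hU_{i,l-1}.
\]
Combining these $h+1$ inclusions proves \eqref{eq:step}.

We now prove by induction on $l$, for all $i>l$ at once, that
\begin{equation}\label{eq:claim}
 \n_i^{\,n+t_0+\cdots+t_l}U_{i,l}\subseteq\n^nL+G.
\end{equation}
The case $l=-1$ is \eqref{eq:base}. For $l\ge0$, use \eqref{eq:step} with $h=n+t_0+\cdots+t_{l-1}$. Since $W=U_{l,l-1}$, the induction hypothesis applies to both terms on its right-hand side. This proves \eqref{eq:claim}.

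Taking $i=s+1$ and $l=s$ gives $\n^{n+b}W\subseteq\n^nL+G$. Intersect with $L$ and use $L\cap G=0$.
\end{proof}

\section{From Artin--Rees estimates to initial ideals}\label{sec:pert}

Here $R$ is any Noetherian local ring. We change one generator at a time, as in \cite{QT} and \cite[Section~5]{TT}. The following lemma will show that \eqref{eq:K} survives each change.

\begin{lemma}\label{lem:koszul}
Let $(B,\n)$ be local, and let $\bv$ be a sequence in $\n$ whose positive Koszul homology has finite length. If $H^0_\n(B/(\bv))=0$, then $H^0_\n(B)=0$ and $\bv$ is a regular sequence.
\end{lemma}
\begin{proof}
Induct on the length $r$ of $\bv$, the case $r=0$ being trivial. For $r>0$, no nonmaximal associated prime of $B$ contains $(\bv)$. By Davis's prime avoidance lemma \cite[Theorem~124]{Kap}, we may add to $v_1$ an element of $(v_2,\ldots,v_r)$ so that $v_1$ avoids all these primes. This does not change the Koszul homology. Now $v_2,\ldots,v_r$ satisfies the hypotheses over $B/v_1B$. It is therefore regular there, and $H^0_\n(B/v_1B)=0$.

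Put $T=H^0_\n(B)$. Since $v_1$ is regular on $B/T$, the module $T/v_1T$ embeds in $H^0_\n(B/v_1B)$. Hence $T=0$ by Nakayama's lemma, and $v_1$ is regular on $B$.
\end{proof}

The comparison of orders in the next proof is adapted from \cite[Proposition~3.2]{QT}. We use only the weak Artin--Rees inclusion, and only torsion in the final quotient.

\begin{proposition}[Perturbation criterion]\label{prop:criterion}
Let $\f$ satisfy \eqref{eq:K}, and put $I=(\f)$. Suppose that an integer $c\ge0$ satisfies
\begin{equation}\label{eq:hyp}
 I\cap J^n\subseteq J^{n-c}I\quad(n\in\mathbb Z),\qquad \ell(H^0_\m(R/I))\le c.
\end{equation}
Let $f_i'\in f_i+J^{c+1}$ and $I'=(\f')$. Then
\[
 \ini_J(I')=\ini_J(I),\qquad \ell(H^0_\m(R/I'))=\ell(H^0_\m(R/I)),
\]
and $\f'$ again satisfies \eqref{eq:K} and \eqref{eq:hyp}.
\end{proposition}
\begin{proof}
The hypotheses are symmetric in the generators and reappear in the conclusion. It is therefore enough to treat $\f=(\bv,x)$ and $\f'=(\bv,x')$, where $x'=x+\varepsilon$ with $\varepsilon\in J^{c+1}$. Put
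\[
 W=R/(\bv),\qquad T=H^0_\m(W),\qquad H=H^1_\m(W).
\]
By \eqref{eq:K}, $x$ is filter regular on $W$, that is, $0:_Wx\subseteq T$. For every filter regular element $y$ on $W$, local cohomology gives an exact sequence
\begin{equation}\label{eq:lc}
 0\longrightarrow T/yT\longrightarrow H^0_\m(W/yW)\longrightarrow 0:_Hy\longrightarrow0.
\end{equation}
For $y=x$, both outer terms have length at most $c$ and so are killed by $J^c$. Thus $\varepsilon T\subseteq\m xT$, and Nakayama's lemma gives $x'T=xT$.

We also have $0:_Hx\subseteq0:_Hx'$. If this inclusion were strict, the Artinian module $0:_Hx'$ would contain an element $\eta$ with $x\eta\ne0$ and $\m\eta\subseteq0:_Hx$. Then $\varepsilon\eta\in J^c\m\eta=0$, so $x\eta=x'\eta=0$, a contradiction. Hence $0:_Hx'=0:_Hx$.

We claim that, for $g\in W$,
\begin{equation}\label{eq:order}
 gx'\in J^nW\quad\Longrightarrow\quad g\in J^{n-c}W+T.
\end{equation}
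Suppose that $g=h+\tau$, with $h\in J^jW$, $\tau\in T$ and $0\le j<n-c$. Write $\tau x'=\tau_1x$ with $\tau_1\in T$. Then
\begin{equation}\label{eq:rewrite}
 gx'=(h+\tau_1)x+h\varepsilon,
\end{equation}
so $(h+\tau_1)x\in J^{j+c+1}W$. By \eqref{eq:hyp}, this element lies in $xJ^{j+1}W$. Hence $h+\tau_1\in J^{j+1}W+T$, and so $g\in J^{j+1}W+T$. Induction on $j$ proves \eqref{eq:order}.

Krull's intersection theorem and \eqref{eq:order} give $0:_Wx'\subseteq T$. Thus \eqref{eq:lc} applies to $x'$ and proves the equality of lengths.

An element of $I\cap J^n$ can be written as $\sum b_if_i$ with $b_i\in J^{n-c}$. It is congruent to $\sum b_if_i'$ modulo $J^{n+1}$, so $\ini_J(I)\subseteq\ini_J(I')$. Conversely, let $y\in I'\cap J^n$ have image $gx'$ in $W$. By \eqref{eq:order}, we may take $h\in J^{n-c}W$ in \eqref{eq:rewrite}. This shows that $y\in I+J^{n+1}$, so the initial ideals are equal.

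For the same $y$, we can now find $b_i\in J^{n-c}$ with $y\equiv\sum b_if_i\equiv\sum b_if_i'$ modulo $J^{n+1}$. Hence
\[
 I'\cap J^n\subseteq J^{n-c}I'+(I'\cap J^{n+1}).
\]
Iteration and Krull's intersection theorem give \eqref{eq:hyp} for $I'$.

Finally, let $V=\operatorname{Supp}H_1(\bv;R)$. This is the set of primes containing $(\bv)$ at which $\bv$ is not regular. By \eqref{eq:K}, no nonmaximal prime of $V$ contains $x$, so $\dim V\le1$. A nonmaximal prime $\p\in V$ is thus minimal in $V$, and $\bv$ has finite-length positive Koszul homology over $R_\p$. Lemma~\ref{lem:koszul} shows that $\p$ is associated to $W$. Since $x'$ is filter regular on $W$, we get $x'\notin\p$. At every nonmaximal prime containing $I'$, the sequence $\bv$ is therefore regular, and $x'$ is regular modulo $\bv$. This is \eqref{eq:K} for $\f'$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

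In each case we verify \eqref{eq:hyp} and apply Proposition~\ref{prop:criterion}. The inclusion in \eqref{eq:hyp} may be checked after a faithfully flat extension.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $c=\delta_J(A)$. We use the same change of rings as \cite[Section~6]{TT}. Write $\widehat R$ as a quotient of a complete regular local ring $(B,\mathfrak t)$. Let $B'$ be the completion of $B[t]_{\mathfrak tB[t]}$, and put $R'=\widehat R\otimes_BB'$. Then $R'$ is complete and faithfully flat over $R$, its maximal ideal is $\m R'$, and its residue field is infinite. Lengths, dimensions and multiplicities are unchanged. The ring $B'$ is regular of dimension $\dim B$, so the functors
\[
 K^j(-)=\operatorname{Ext}_B^{\dim B-j}(-,B)
\]
commute with the extension. Hence $\delta_{JR'}(R'/IR')=c$.

Theorem~\ref{thm:w} and Lemma~\ref{lem:basic}(ii) give the inclusion in \eqref{eq:hyp} over $R'$, and hence over $R$. The condition on $H^0_\m(A)$ follows from \eqref{eq:delta}. We obtain the refined bound
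\begin{equation}\label{eq:refinedA}
 p_J^{\ini}(\f)\le\delta_J(A)+1\le\hdeg_J(A)+1.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $t_0,\ldots,t_s$ be the section lengths of $A$ with respect to $\ba$, and let $b$ be their sum. By Lemma~\ref{lem:sections},
\[
 \ell(H^0_\m(A))=t_0\le b\le D(J,A).
\]
Choose a coefficient field $\Bbbk\subseteq\widehat A$. The map $Z_i\mapsto a_i$ makes $\widehat A$ a finite module over $P=\Bbbk[[Z_1,\ldots,Z_m]]$. Evaluating \eqref{eq:sections} at a general matrix over $R$ shows that completion preserves section lengths. Evaluating it at a general matrix over $\Bbbk$ shows that those of $\widehat A$ are the same over $P$.

Write $\widehat A=W/L$ with $W$ a finite free $P$-module. Lemma~\ref{lem:basic}(i) gives $\cH_1(W)=0$. Theorem~\ref{thm:tower} and the converse in Lemma~\ref{lem:basic}(ii) then give $u^b\cH_1(\widehat A)=0$. As a $\mathbb Z[u]$-module, $\cH_1(\widehat A)$ depends only on the action of $a_1,\ldots,a_m$ on $\widehat A$. It is thus the same over $P$ and over $\widehat R$, even if $R$ contains no field. Applying Lemma~\ref{lem:basic}(ii) to $I\widehat R\subseteq\widehat R$ and descending to $R$ proves \eqref{eq:hyp} with $c=b$. Therefore
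\begin{equation}\label{eq:refinedB}
 p_J^{\ini}(\f)\le t_0+\cdots+t_s+1\le D(J,A)+1.\qedhere
\end{equation}
\end{proof}

\section{Consequences and comparison examples}\label{sec:cons}

The Artin--Rees estimates do not require a hypothesis on generators.

\begin{corollary}\label{cor:AR}
Let $L\subseteq W$ be finite modules over a Noetherian local ring $(R,\m)$, and let $J$ be $\m$-primary. Then \eqref{eq:AR} holds with $c=\hdeg_J(W/L)$. If $R/\m$ is infinite and $R/\Ann(W/L)$ contains a field, it holds with $c=D(J,W/L)$ for every extended degree.
\end{corollary}
\begin{proof}
Repeat the verification of the inclusion in Section~\ref{sec:proofs} with $W/L$ in place of $A$. For the second assertion, take the coefficient field in the completion of $R/\Ann(W/L)$.
\end{proof}

\begin{corollary}[Generalized Cohen--Macaulay final quotients]\label{cor:gcm}
In the setting of Theorem~\ref{thm:A}, suppose that $H^j_\m(A)$ has finite length for $j<s$. Then
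\[
 p_J^{\ini}(\f)\le e(J;A)+\sum_{j=0}^{s-1}\ell(H^j_\m(A))+1.
\]
In particular, $p_J^{\ini}(\f)\le e(J;A)+1$ when $A$ is Cohen--Macaulay.
\end{corollary}
\begin{proof}
For $j<s$ we have $\delta_J(K^j(\widehat A))=\ell(H^j_\m(A))$. Apply \eqref{eq:refinedA}.
\end{proof}

For Cohen--Macaulay $A$ and $J=\m$, the order in \cite[Corollary~7.2]{TT} is $\max\{se-2s+1,0\}+3$, where $e=e(\m;A)$. This is at least $e+2$ for all $s,e\ge1$. More generally, each refined bound in \cite[Sections~6 and~7]{TT} is at least $\max\{sD-2s+1,0\}+3\ge D+2$, where $D=\hdeg_\m(A)$. Thus Theorem~\ref{thm:A} gives a strictly smaller order in every case. In Examples~7.4 and~7.5 of that paper, the orders $4$ and $11$ become $3$ and $4$.

\begin{example}[Sharpness]\label{ex:sharp}
Let $R$ be a regular local ring of dimension $s+1$, of any characteristic, and let $f\in\m^D\setminus\m^{D+1}$ with $D\ge1$. Then $A=R/(f)$ is Cohen--Macaulay of multiplicity $D$, so every extended degree of $A$ with respect to $\m$ equals $D$. The perturbation $\varepsilon=-f$ has order $D$ and changes the dimension. Hence
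\[
 p_\m(f)=p_\m^{\ini}(f)=D+1.
\]

The contribution of the deficiency modules is also needed. For $s,h\ge1$, let
\[
 R=\Bbbk[[y,t,x_1,\ldots,x_s]]/(yt,yx_1,\ldots,yx_s),\qquad f=t+y^h.
\]
The ring $R$ is reduced, and $f$ avoids its two minimal primes. The quotient
\[
 A\cong\Bbbk[[y,x_1,\ldots,x_s]]/(y^{h+1},yx_1,\ldots,yx_s)
\]
has multiplicity one. Its torsion ideal $(y)$ has length $h$ and regular quotient, so $\hdeg_\m(A)=h+1$. Perturbing $f$ by $-y^h$ removes the relation $y^{h+1}$ and changes the Hilbert--Samuel function. Thus $\hdeg_\m(A)\le p_\m(f)\le\hdeg_\m(A)+1$.
\end{example}

\begin{example}[Comparison of the two theorems]
Let $\Bbbk$ be infinite, $s\ge2$ and $n\ge1$. Put
\[
 S=\Bbbk[[x_1,\ldots,x_s]],\qquad N=S^s/S\cdot(x_1^n,\ldots,x_s^n),
\]
and let $A=S\ltimes N$ be the idealization. The $S$-module $N$ has rank $s-1$ and projective dimension one. Hence $A$ has multiplicity $s$ and depth $s-1$, and
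\[
 K^{s-1}(A)\cong\operatorname{Ext}^1_S(N,S)=S/(x_1^n,\ldots,x_s^n),
\]
with $N$ acting as zero. Thus $\hdeg_\m(A)=n^s+s$.

The section lengths satisfy $t_l=0$ for $l<s-1$ and $t_s=e(\m;A)=s$. For general $y_1,\ldots,y_{s-1}\in\m$, the torsion of $A/(y_1,\ldots,y_{s-1})$ is Matlis dual to $K^{s-1}(A)/(y_1,\ldots,y_{s-1})K^{s-1}(A)$. This module has length $n$, so $t_{s-1}=n$. For any presentation of $A$ as a final quotient satisfying \eqref{eq:K}, the bound \eqref{eq:TT}, Theorem~\ref{thm:A} and \eqref{eq:refinedB} give the respective orders
\[
 (2s+1)(n^s+s),\qquad n^s+s+1,\qquad n+s+1.
\]
\end{example}

\end{document}
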